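\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Ht}{\tilde H}
\newcommand{\Lt}{\tilde L}
\newcommand{\ZU}{Z_{\rm UV}}
\newcommand{\ZI}{Z_{\rm IR}}
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}

\begin{document}

\title{Force Law in Noncommutative Yang-Mills}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We bound graviton exchange at all distances in the supergravity dual of four
dimensional maximally supersymmetric Yang-Mills theory with self-dual
noncommutativity. Newton's law has been proposed for this theory. We prove
instead that in every Coulomb vacuum the exchange falls between any two
distances at least as fast as the ten dimensional law $1/x^8$, up to a
universal constant. We find the limiting coefficients in closed form. For a
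single stack of branes and sources at the noncommutativity scale, the exchange
always lies between $2$ and $5.36$ times its flat space value. The proof maps
the flat region to one more stack of D3-branes. It also shows that the
canonical $c$-function of strongly coupled ${\cal N}=4$ Yang-Mills theory is
monotonic whenever the branes lie in a hyperplane or on a sphere.
\end{abstract}

\section{Introduction}

A matrix formulation of superstring theory has to explain why gravity looks
four dimensional. The IIB matrix model \cite{IKKT} has four dimensional
noncommutative solutions, and the fluctuations around them form maximally
supersymmetric noncommutative Yang-Mills theory ($NCYM_4$) \cite{AIIKKT}.
Ishibashi, Iso, Kawai and Kitazawa \cite{IIKK} identified the effective string
scale of this theory with its noncommutativity scale. They found a ten
dimensional graviton exchange $1/x^8$ at one loop. They further argued from the
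dual geometry \cite{HI,MR} that at strong coupling a bound state of the
Randall-Sundrum type \cite{RS} turns this into Newton's law $1/x^2$.

The behavior at the longest distances is understood. The Einstein metric of the
dual is the full D3-brane metric \cite{DRT}. For one stack of branes each
partial wave is a Mathieu function \cite{GH}, and the Green function has a
$k^4\log k$ singularity but no massless pole \cite{DG,DGKS,KN}. Kitazawa and
Nagaoka \cite{KN} recovered a pole by ending the space at the noncommutativity
scale. More generally, a massless graviton is known to require a finite warped
volume \cite{DDMT}.

These results do not decide the physical question. A resonance can produce
Newton's law over a long intermediate range without any pole \cite{GRS}, and
massive localization has been proposed for other backgrounds with a $B$ field
\cite{VP}. Moreover the matrix model has a large space of vacua, in which the
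branes are distributed arbitrarily and the wave equation does not separate.
One may hope that some distribution supports such a resonance.

In this paper we control the propagator at all distances and in all these
vacua, and we find that this does not happen. Gravity is at least ten
dimensional on every scale. The same method applies to the canonical
$c$-function of ordinary ${\cal N}=4$ theory. Anselmi, Girardello, Porrati and
Zaffaroni \cite{AGPZ} checked its monotonicity in solvable examples (see also
\cite{PS}) and asked for a general proof. We prove it for arbitrary
distributions of branes in a hyperplane or on a sphere.

We assume the standard duality and work in classical supergravity. Within this
framework we make no low momentum or single mode approximation.

Section 2 sets up the graviton propagator and states the results. Section 3
represents it by Brownian motion among D3-branes. Section 4 contains the sharp
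bounds and the monotonicity theorem, and section 5 the estimate for general
vacua. We compare with gauge theory in section 6 and discuss what remains open
in section 7.

\section{The force law of $NCYM_4$}

In this section we derive the equation for graviton exchange and state what we
prove about it.

Let $x\in R^4$ and $y\in R^6$ be the Euclidean longitudinal and transverse
coordinates. We take self-dual noncommutativity of magnitude $C$, and place
$N_i$ branes at distinct points $y_i$, $i=1,\dots,n$. In the decoupling limit
$\alpha'$ is only a unit of length, and we choose it to be $C/2\pi$. Define
\beq
V_i(y)=\frac{R_i^4}{|y-y_i|^4},\qquad R_i^4=4\pi g_sN_i\alpha'^2,\qquad
V=\sum_{i=1}^nV_i,\qquad H=1+V .
\eeq
The dual background has the string metric $V^{1/2}(H^{-1}dx^2+dy^2)$ and
\beq
e^{\phi}=g_s\frac VH,\qquad C_0=-\frac{i}{g_sV},\qquad
B_2=-ig_sC_2=\frac{dx^1\wedge dx^2+dx^3\wedge dx^4}{H}.
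\label{bg}
\eeq
Its five-form and its Einstein metric
\beq
ds_E^2=H^{-1/2}dx^2+H^{1/2}dy^2
\label{einstein}
\eeq
are those of ordinary D3-branes. For $n=1$ this is the solution of
\cite{MR,DRT} used in \cite{IIKK}. The field equations use only $\Delta_yH=0$,
so any $n$ is allowed.

As in \cite{IIKK}, we couple the metric to a conserved and traceless four
dimensional tensor $T_{\alpha\beta}$. Mixing with the two-forms does not affect
the response. Indeed (\ref{bg}) satisfies
\beq
\tau\equiv C_0+ie^{-\phi}=i/g_s,\qquad dC_2-\tau\,dB_2=0 .
\label{trunc}
\eeq
Under these conditions the equations for the Einstein metric and the five-form
close on themselves, and $B_2$ and $e^\phi$ follow afterwards from linear
equations \cite{DRT}. A source in the Einstein equation is compatible with
(\ref{trunc}). The metric therefore responds exactly as it does in the ordinary
D3-brane background. There the transverse traceless perturbation
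$\delta g_{\alpha\beta}=H^{-1/2}h_{\alpha\beta}$ obeys the massless scalar
equation \cite{CEHS}. For sources at the transverse position $y$, the exchange
action is
\beq
S=-\frac{\kappa^2}{2}\int d^4x\,d^4x'\;
T_{\alpha\beta}(x)\,G(x-x';y,y)\,T^{\alpha\beta}(x'),
\label{exchange}
\eeq
where $\kappa^2=64\pi^7g_s^2\alpha'^4$ and
\beq
-(\Delta_y+H\Delta_x)\,G(x;y,y')=\delta^4(x)\,\delta^6(y-y').
\label{green}
\eeq

The Kaluza-Klein mass operator is $L=-H^{-1}\Delta_y$ on $L^2(H\,d^6y)$. We take
its Friedrichs extension, which means regularity in the throats. In terms of its
heat kernel $p_t$,
\beq
G(x;y,y')=\int_0^\infty dt\;k_t(x)\,p_t(y,y'),\qquad
k_t(x)=\frac{e^{-x^2/4t}}{(4\pi t)^2}.
\label{heat}
\eeq
The zero mode of \cite{IIKK} is the constant function. It was normalized there
with the string frame measure. The term $\partial\phi\cdot\partial h$ in the
wave equation does not affect a constant, but it multiplies the measure by
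$e^{-2\phi}$. The norm then becomes $\int H\,d^6y=\infty$.

We now fix $y\ne y_i$ and compare $G$ with the flat ten dimensional propagator.
We write, for $x\ne0$,
\beq
G(x;y,y)=\frac{3}{2\pi^5}\frac{Z(x)}{x^8}
=\Delta_x^2\,\frac{\zeta(x)}{128\pi^5x^4}.
\label{defZ}
\eeq
Newton's law would mean $Z\propto x^6$. The second form defines a unique bounded
radial function $\zeta$, which is the analogue of the canonical $c$-function.
Let
\beq
\ZU=H(y)^2,\qquad \ZI=1+\sum_{i=1}^nV_i(y)^2,\qquad \delta Z=\ZU-\ZI .
\eeq
Our results are the following.

\medskip\noindent
{\bf (A)} {\it In every vacuum, $Z$ and $\zeta$ tend to $\ZU$ as $x\to0$ and to
$\ZI$ as $x\to\infty$. At all distances}
\beq
\ZI\le\zeta\le\ZU,\qquad
\ZI-0.71\,\delta Z\le Z\le\ZU+0.71\,\delta Z .
\label{A}
\eeq

\noindent
{\bf (B)} {\it Suppose that the $y_i$ lie in a hyperplane of $R^6$. Then $\zeta$
is non-increasing in $|x|$, $x^6G(x;y,y)$ is strictly decreasing, and}
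\beq
\ZI\le Z\le\ZI+1.68\,\delta Z .
\label{B}
\eeq

\noindent
{\bf (C)} {\it In every vacuum,}
\beq
Z(x)\le102^3\,Z(x')\qquad\text{for all }|x|\ge|x'|>0 .
\label{C}
\eeq

The bounds on $\zeta$ and the lower bound in (\ref{B}) are optimal, since they
are limiting values. The hypothesis of (B) holds for any number of stacks if
one of the six scalars has no expectation value. It also holds for any
configuration of at most six stacks. For the single stack of \cite{IIKK} we get
\beq
1+V^2\le Z(x)\le1+3.36\,V+V^2 .
\eeq
The sources of \cite{IIKK} sit at $V=1$. There $Z$ goes from $4$ to $2$ and never
leaves the interval $[2,5.36]$.

To see the content of (C), define a running Newton constant
$G_N(x)\propto x^2G(x;y,y)$. Then
\beq
G_N(x)\le\Big(10.1\,\frac{|x'|}{|x|}\Big)^6G_N(x')\qquad(|x|\ge|x'|).
\eeq
No distribution of branes, however hierarchical, can keep $G_N$ constant over
much more than one decade. Spreading the sources in $y$, for instance into an
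$S$ wave, does not restore Newton's law at long distances either. The Schwarz
inequality in (\ref{heat}) and (A) give
\beq
0<G(x;y,y')\le1.71\,H(y)H(y')\,\frac{3}{2\pi^5x^8}.
\eeq

\section{The flat region as a stack of D3-branes}

In this section we rewrite the heat kernel in a form where the flat region and
the throats appear symmetrically. For one stack, the inversion about the brane
is a known symmetry of the wave equation \cite{GH}. We invert instead about the
position of the source.

Put $y'=y+z/|z|^2$ and $\tilde\psi(z)=|z|^{-4}\psi(y')$. Kelvin's identity reads
$\Delta_z\tilde\psi=|z|^{-8}\Delta_{y'}\psi$. Hence $\psi\mapsto\tilde\psi$ is a
unitary map from $L^2(H\,d^6y')$ to $L^2(\Ht\,d^6z)$, and it takes $L$ to
$\Lt=-\Ht^{-1}\Delta_z$, where
\beq
\Ht(z)=|z|^{-4}H(y')=\sum_{i=0}^n\frac{a_i}{|z-z_i|^4}.
\label{Htilde}
\eeq
Removing the single point $y$ does not change the operator, because points have
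zero capacity. The new charges and positions are
\beq
a_0=1,\quad z_0=0;\qquad
a_i=V_i(y),\quad z_i=\frac{y_i-y}{|y_i-y|^2}\quad(i\ge1).
\eeq
Thus $\Ht$ is a near horizon harmonic function with one additional stack, which
represents the flat region. We have
\beq
\ZU=\Big(\sum_{i=0}^na_i\Big)^2,\qquad \ZI=\sum_{i=0}^na_i^2 .
\eeq
From now on we allow arbitrary $a_i>0$ and distinct $z_i$ in (\ref{Htilde}).

Let $d\mu=(8/\pi^3)\Ht\,d^6z$, and denote the norm of $L^2(\mu)$ by $\|\cdot\|$.
We define
\beq
U(t)=e^{-t\Lt}1,\qquad F(t)=\int U(t)\,d\mu=\|U(t/2)\|^2,\qquad f(t)=tF(t).
\label{defF}
\eeq
Finiteness of $F$ is shown in section 4. By the spectral theorem,
$F(t)=\int e^{-\lambda t}d\omega(\lambda)$ with a positive measure $\omega$ on
$[0,\infty)$. In particular $F$ is decreasing and log-convex.

The zero momentum Green function is
\beq
\psi_0(y')=\int_0^\infty p_s(y,y')\,ds=\frac1{4\pi^3|y-y'|^4},
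\eeq
and its Kelvin transform is the constant $1/4\pi^3$. Computing
$\langle\psi_0,e^{-tL}\psi_0\rangle$ before and after the inversion, we find
\beq
\int_t^\infty(s-t)\,p_s(y,y)\,ds=\frac{F(t)}{128\pi^3},\qquad
p_t(y,y)=\frac{F''(t)}{128\pi^3}.
\label{pF}
\eeq

Next let $B_s$ be Brownian motion in $R^6$ with generator $\Delta$, started at
$z$. Define
\beq
T=\int_0^\infty\Ht(B_s)\,ds=\sum_ia_iT_i,\qquad
T_i=\int_0^\infty\frac{ds}{|B_s-z_i|^4}.
\eeq
The use of such functionals in scattering problems goes back to Kac \cite{Kac}.
We have
\beq
1-e^{-k^2T}=k^2\int_0^\infty ds\,\Ht(B_s)\,e^{-k^2\int_0^s\Ht(B_{s'})ds'}.
\eeq
By the Feynman-Kac formula the expectation of the right side is
$k^2(\Lt+k^2)^{-1}1$. Inverting the Laplace transform gives
\beq
U(t,z)=\Prob_z(T>t).
\label{Uprob}
\eeq

A single center is the inversion of flat space, where $p_t$ is Gaussian.
Transforming $\int_t^\infty p_s\,ds$ in that case, we obtain the known law
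\beq
T_i=\frac1{4|z-z_i|^2\gamma_i},\qquad
\Prob(\gamma_i<\sigma)=\int_0^\sigma\gamma e^{-\gamma}d\gamma\le\frac{\sigma^2}2 .
\label{gamma}
\eeq
The $\gamma_i$ are identically distributed but not independent. They satisfy
$\E\gamma_i=2$ and $\E\gamma_i^{-1}=1$. It follows that a single center of
charge $a$ has $F=a^2/t$.

We need one more form of $F$. With $(\cdot)_+$ the positive part,
\beq
\E_z(T-t)_+=\int_t^\infty U(s,z)\,ds
=\int\frac{\Ht(z')\,U(t,z')}{4\pi^3|z-z'|^4}\,d^6z' .
\eeq
Average $z$ over a sphere of radius $\rho$ about any point $o$, and call the
resulting expectation $\E_\rho$. The kernel $|z-z'|^{-4}$ becomes
$\max(\rho,|z'-o|)^{-4}$. By monotone convergence,
\beq
F(t)=\lim_{\rho\to\infty}32\rho^4\,\E_\rho(T-t)_+ .
\label{convex}
\eeq
The function $(T-t)_+$ is convex, and $T$ is linear in the charges. This is the
basis of the next section.

Finally, Brownian scaling converts a change of $t$ into a dilation of the
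configuration:
\beq
f(\lambda^2;\{z_i\})=F(1;\{\lambda z_i\}).
\label{scaling}
\eeq

\section{Estimations of the running coefficient}

In this section we prove (A) and (B). We first establish the corresponding
properties of $f$, and then pass to position space.

Let $a=\sum_ia_i$. Convexity and superadditivity of $(\cdot-t)_+$ give, for
every path,
\beq
\sum_i(a_iT_i-t)_+\le(T-t)_+\le\sum_i\frac{a_i}{a}\,(aT_i-t)_+ .
\eeq
Each term on either side belongs to a single center. Inserting this in
(\ref{convex}), we obtain
\beq
\ZI\le f(t)\le\ZU .
\label{fbound}
\eeq

Both bounds are approached. To see this, write
\beq
F(1)=\frac8{\pi^3}\sum_ia_i\int\frac{d^6z}{|z|^4}\,\Prob_{z+z_i}(T>1).
\label{F1}
\eeq
This is continuous in the positions of the centers, even when some of them
merge. Indeed, almost every path stays at a positive distance from the centers,
so $T$ is continuous in the positions. The law of $T$ has no atoms, because
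$U$ is continuous in $t$. By (\ref{gamma}) the probability in (\ref{F1}) is at
most a constant times $\min(1,|z|^{-4})$, locally uniformly in the positions, so
dominated convergence applies. Letting $\lambda\to0$ in (\ref{scaling}) merges
all centers, and $f(t)\to\ZU$ as $t\to0$.

For $\lambda\to\infty$ we use, in the $i$-th term of (\ref{F1}),
\beq
\Prob(T>1)\le\Prob(a_iT_i>1-\epsilon)+\sum_{j\ne i}\Prob(a_jT_j>\epsilon/n).
\eeq
The first term contributes $a_i^2/(1-\epsilon)$. By (\ref{gamma}) each of the
others contributes at most a constant times
\beq
\int\frac{d^6z}{|z-\lambda z_i|^4\,|z-\lambda z_j|^4}\propto\lambda^{-2}.
\eeq
Together with (\ref{fbound}) this proves $f(t)\to\ZI$ as $t\to\infty$.

We turn to monotonicity. Our tool is a reflection argument of the kind used for
exit times and Wiener sausages \cite{BS}. A related monotonicity in the
positions of the centers is known for molecular ground states \cite{LS}. We
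claim the following.

\medskip\noindent
{\it Let $\sigma$ be the reflection in a hyperplane $\Pi$. Suppose that
$z_i'=\sigma z_i$ and all $z_j$ with $j\ne i$ lie in the same closed half space
$\Pi_+$. Then moving the $i$-th center from $z_i$ to $z_i'$ does not decrease
$F(t)$.}

\medskip
To prove it, center the sphere in (\ref{convex}) on $\Pi$, and let $\bar B$ be
the path folded into $\Pi_+$. Given $\bar B$, the path $B$ is recovered by
reflecting or not reflecting each excursion $e$ away from $\Pi$. These choices
are independent fair signs $\varepsilon_e$ \cite{RY}. This includes the initial
piece, since the starting point is symmetrically distributed. The time spent on
$\Pi$ has measure zero. Define
\begin{align}
\alpha_e&=\frac12\sum_{j\ne i}a_j\int_e
\big(|\bar B_s-z_j|^{-4}-|\sigma\bar B_s-z_j|^{-4}\big)\,ds,\nonumber\\
\beta_e&=\frac12\,a_i\int_e
\big(|\bar B_s-z_i'|^{-4}-|\sigma\bar B_s-z_i'|^{-4}\big)\,ds .
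\end{align}
Both are non-negative, because $\bar B_s$, $z_j$ and $z_i'$ lie in $\Pi_+$. The
functionals before and after the move are
\beq
T=M+\sum_e\varepsilon_e(\alpha_e-\beta_e),\qquad
T'=M+\sum_e\varepsilon_e(\alpha_e+\beta_e).
\eeq
Here $M=\E(T|\bar B)$ is almost surely finite, and
$\sum_e(\alpha_e+\beta_e)\le M$. The average of
$(M+\sum_e\varepsilon_ec_e-t)_+$ over the signs is an even convex function of
each $c_e$. It is therefore non-decreasing in each $|c_e|$. Since
$|\alpha_e-\beta_e|\le\alpha_e+\beta_e$, we get
$\E_\rho(T-t)_+\le\E_\rho(T'-t)_+$, which proves the claim.

Now suppose that the $z_i$ lie on a sphere. After a translation and a scaling we
may take it to be the unit sphere. Choose $\lambda<1$ so close to one that
$z_i\cdot z_j\le(1+\lambda)/2$ for all $i\ne j$. Move the centers from $z_i$ to
$\lambda z_i$ one after another. The $i$-th move is the reflection in the
hyperplane $z\cdot z_i=(1+\lambda)/2$. Every other center, whether already moved
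or not, lies on the same side as $\lambda z_i$. Hence
$F(1;\{\lambda z_i\})\ge F(1;\{z_i\})$. The angles have not changed, so the step
can be repeated. By (\ref{scaling}),
\beq
f(t)\ \text{is non-increasing if the $z_i$ lie on a sphere or in a hyperplane.}
\label{mono}
\eeq
The case of a hyperplane follows from the continuity of (\ref{F1}), by letting
the radius of the sphere grow. The inversion of section 3 maps a hyperplane
containing the $y_i$ to a sphere or hyperplane through $z_0=0$. So (\ref{mono})
applies under the hypothesis of (B).

It remains to pass to position space. We insert (\ref{pF}) in (\ref{heat}) and
integrate by parts twice. The boundary terms vanish, since $F=O(1/t)$ and
$F'=O(1/t^2)$. With $u=x^2/4t$ we have
\beq
\partial_t^2k_t=\Delta_x^2k_t=t^{-2}(u^2-6u+6)\,k_t .
\eeq
Comparison with (\ref{defZ}) gives
\beq
\zeta(x)=\int_0^\infty du\;ue^{-u}f\Big(\frac{x^2}{4u}\Big),\qquad
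Z(x)=\int_0^\infty du\;w(u)f\Big(\frac{x^2}{4u}\Big),
\label{Zw}
\eeq
where $w(u)=u^3(u^2-6u+6)e^{-u}/12$. Both weights integrate to one. The limits
in (A) follow by dominated convergence. The first weight is positive, so the
statements about $\zeta$ follow from (\ref{fbound}) and (\ref{mono}).

The weight $w$ is negative between $u_\pm=3\pm\sqrt3$. Its primitive is given by
\beq
Q(u)=\int_u^\infty w=\frac{e^{-u}}{12}\,(u^5-u^4+2u^3+6u^2+12u+12)>0 .
\eeq
At the two roots,
\beq
Q(u_\pm)=(97\pm54\sqrt3)\,e^{-3\mp\sqrt3},\qquad
Q(u_+)=1.678\ldots,\quad Q(u_-)=0.976\ldots
\eeq
The negative part of $w$ thus has mass $Q(u_+)-Q(u_-)<0.71$. With
(\ref{fbound}) this completes the proof of (A).

Under the hypothesis of (B), $d\nu=-df$ is a positive measure of total mass
$\delta Z$, and (\ref{Zw}) becomes
\beq
Z(x)=\ZI+\int Q\Big(\frac{x^2}{4t}\Big)\,d\nu(t).
\eeq
Since $0<Q\le Q(u_+)<1.68$, we obtain (\ref{B}). Differentiating, we also find
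\beq
|x|\frac{dZ}{d|x|}-2Z=-2\ZI-2\int(uw+Q)\,d\nu .
\eeq
The integrand is positive, because
\beq
12e^u(uw+Q)=u^2\big(u^2-\tfrac52u-1\big)^2
+u^2\big(\tfrac34(u-2)^2+2\big)+12u+12 .
\eeq
Hence $Z/x^2\propto x^6G$ is strictly decreasing, and (B) is proved.

\section{Absence of a Newtonian regime}

In this section we prove (C). Reflections no longer suffice for a general
configuration. We construct instead a geometric quantity which is always
monotonic, and compare $f$ with it.

Consider the mean of $T$,
\beq
W(z)=\E_zT=\sum_i\frac{a_i}{4|z-z_i|^2}.
\eeq
Direct differentiation and the Schwarz inequality give
\beq
-\Delta W=\Ht,\qquad |\nabla W|^2\le W\Ht .
\label{W}
\eeq
Let $m(s)=\mu(\{W>s\})$. We derive three facts.

The first is that $s\,m(s)$ is non-increasing. Let $\chi\ge0$ be smooth with
compact support in $(0,\infty)$, and let $X(s)=\int_0^s\chi$. Then $X(W)$ has
compact support and is constant near each $z_i$. Integrating by parts and using
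(\ref{W}), we get
\beq
\int\chi m\,ds=\int X(W)\,d\mu=\frac8{\pi^3}\int\chi(W)|\nabla W|^2d^6z
\le\int W\chi(W)\,d\mu=\int(s\chi)'m\,ds .
\eeq
Thus $\int\chi'\,sm\,ds\ge0$ for all such $\chi$, which is the assertion.

The second is a comparison of $m$ with $f$. By (\ref{gamma}), $T/W$ is a convex
combination of the $\gamma_i^{-1}$. Jensen's inequality gives $\E_z(W/T)\le2$,
and hence $\Prob_z(T\le t)\le2t/W$. So $U(t)\ge1/2$ on the set $\{W>4t\}$, and
$F(t)\ge m(4t)/2$. With the first fact,
\beq
s\,m(s)\le8f(t)\qquad\text{for }s\ge4t .
\label{mf}
\eeq

The third is a Rellich inequality of the type studied by Davies and Hinz
\cite{DH}:
\beq
\|v/W\|\le\tfrac43\,\|\Lt v\|\qquad\text{for $v$ in the domain of }\Lt .
\label{rellich}
\eeq
To prove it, let $W_\epsilon=W+\epsilon$ and let
${\cal E}(\varphi)=(8/\pi^3)\int|\nabla\varphi|^2d^6z$ be the quadratic form of
$\Lt$. Since $-\Delta W_\epsilon=\Ht$, we have
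\beq
{\cal E}(\varphi)-\int\frac{\varphi^2}{W_\epsilon}\,d\mu
=\frac8{\pi^3}\int W_\epsilon^2\,|\nabla(\varphi/W_\epsilon)|^2d^6z\ge0 .
\eeq
This holds for test functions, and the inequality extends to the form domain.
By (\ref{W}), $|\nabla W_\epsilon^{-1/2}|^2\le\Ht/4W_\epsilon^2$. In particular
multiplication by $W_\epsilon^{-1/2}$ preserves the form domain. Therefore
\beq
\langle v/W_\epsilon,\Lt v\rangle
={\cal E}(vW_\epsilon^{-1/2})
-\frac8{\pi^3}\int v^2|\nabla W_\epsilon^{-1/2}|^2d^6z
\ge\tfrac34\,\|v/W_\epsilon\|^2 .
\eeq
The Schwarz inequality and the limit $\epsilon\to0$ give (\ref{rellich}).

We now combine these facts. For $S>0$ the operator norm of $\Lt e^{-S\Lt/2}$ is
at most $2/(eS)$. As $8/(3e)<1$, the operator $W^{-1}e^{-S\Lt/2}$ has norm at
most $1/S$ by (\ref{rellich}). Taking the adjoint,
\beq
\|e^{-S\Lt/2}\varphi\|\le\|W\varphi\|/S .
\eeq
Let $t=t'+S$ with $S\ge4t'$, and put $U=U(t'/2)$, so that
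$F(t)=\|e^{-S\Lt/2}U\|^2$. We apply the last inequality to the part of $U$ on
$\{W\le S\}$. On the remaining part we use that $e^{-S\Lt/2}$ is a contraction.
This gives
\beq
F(t)\le\frac2{S^2}\int U^2\min(W,S)^2\,d\mu .
\eeq
Since $0\le U\le1$, the integral is at most
\beq
(4t')^2\|U\|^2+\int_{4t'}^S2s\,m(s)\,ds\le16t'f(t')+16Sf(t')=16\,t\,f(t'),
\eeq
where we used (\ref{defF}) and (\ref{mf}). Hence
$f(t)\le32\,t^2f(t')/(t-t')^2$. For $t\ge34t'$ the coefficient of $f(t')$ is
less than $34$. For $t'\le t\le34t'$ we simply use $F(t)\le F(t')$. In all cases
\beq
f(t)\le34\,f(t')\qquad(t\ge t').
\label{almost}
\eeq

We transfer this to the heat kernel. Let $q(t)=(4\pi t)^3p_t(y,y)=t^3F''(t)/2$.
The inequality $\lambda^2e^{-2\lambda t/3}\le9/(et)^2$ in the spectral
representation of $F$ gives
\beq
q(t)\le\frac{27}{2e^2}\,f(t/3).
\label{qup}
\eeq
In the other direction, (\ref{almost}) gives $F(bt)\le F(t)/e$ with $b=34e$. As
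$\log F$ is convex, it follows that $-F'/F\ge1/(bt)$ and
$F''\ge F'^2/F\ge F/(bt)^2$. Thus
\beq
q(t)\ge\frac{f(t)}{2\cdot34^2e^2}.
\label{qlow}
\eeq
For $t\ge3t'$, eqs.~(\ref{almost})--(\ref{qlow}) yield
$q(t)\le27\cdot34^3q(t')=102^3q(t')$. For $t'\le t\le3t'$ we have
$q(t)\le27q(t')$, because $p_t(y,y)$ is decreasing. Finally (\ref{heat}) reads
\beq
Z(x)=\frac16\int_0^\infty du\;u^3e^{-u}\,q\Big(\frac{x^2}{4u}\Big).
\eeq
The weight is positive, so (C) follows. The same argument with the three
dimensional Gaussian gives (C) for $r^7$ times the static Green function. We
have not tried to optimize the constant.

\section{Comparison with gauge theory}

In this section we relate the results to the matrix model and to ordinary
${\cal N}=4$ theory.

The one loop graviton exchange computed in \cite{IIKK} is
\beq
-12g^4\int d^4x\,d^4x'\;\frac{T_{\alpha\beta}(x)T^{\alpha\beta}(x')}{(x-x')^8},
\qquad g^2=2\pi g_s\alpha'^2,\quad 2\pi\alpha'=C .
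\eeq
Since $\kappa^2=16\pi^5g^4$, the strong coupling result (\ref{exchange}) is this
expression with the factor $Z(x-x')$ inserted. By (A), $Z=1+O(V)$ uniformly in
$x$. Sources in the flat region therefore interact by the one loop law at all
distances, with the same coefficient. This supports the identification of the
string scale made in \cite{IIKK}. Closer to the branes, the long distance
coefficient acquires the terms $V_i^2\propto N_i^2$. These have the form
expected from the exchange of the stress tensors of the unbroken $U(N_i)$
theories. For $V\to\infty$ and one stack we find $Z/V^2\to1$ at all distances,
in agreement with the known propagator on $AdS_5\times S^5$ \cite{DSS}.

The function $\Ht$ of section 3 also describes a Coulomb vacuum of commutative
${\cal N}=4$ theory \cite{KLT}, with $N_i\propto a_i$ branes at $z_i$. For two
stacks the corresponding flow was studied perturbatively in \cite{Costa}. The
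canonical $c$-function is defined by writing the spin two part of the stress
tensor correlator as a fourth order differential operator acting on $c(x)/x^4$
\cite{AGPZ}. In supergravity this correlator is the flux at infinity of the
regular solution of $\Delta v=k^2\Ht v$ with $v\to1$. That solution is
\beq
v=\E_ze^{-k^2T}=1-k^2\int_0^\infty dt\,e^{-k^2t}U(t,z).
\eeq
Up to contact terms, the flux $k^2\int\Ht v\,d^6z$ is therefore proportional to
$k^4\int dt\,e^{-k^2t}F(t)$. Removing $k^4$ and taking the Fourier transform, we
find $c(x)\propto\zeta(x)$ with $\zeta$ as in (\ref{Zw}). In the normalization of
\cite{AGPZ}, eqs.~(\ref{fbound}) and (\ref{almost}) become
\beq
\frac18\sum_iN_i^2\le c(x)\le\frac18\Big(\sum_iN_i\Big)^2,\qquad
c(x)\le34\,c(x')\quad(|x|\ge|x'|),
\eeq
for every configuration of stacks. By (\ref{mono}), $c(x)$ is non-increasing
whenever the branes lie on a sphere or in a hyperplane. No symmetry of the
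distribution is needed.

\section{Conclusions and Discussions}

We have shown that the supergravity dual of $NCYM_4$ does not yield Newton's
law, either asymptotically or over any parametrically long range, in any Coulomb
vacuum. In the background of \cite{IIKK} graviton exchange follows $1/x^8$
within a factor of $2.68$ at all distances. The flat region enters the
propagator as one more stack of D3-branes, and the coefficient of $1/x^8$ runs
like a central charge from $(\sum a_i)^2$ to $\sum a_i^2$.

Four dimensional gravity in the IIB matrix model thus needs a further
ingredient. The wall of \cite{KN} is one. The residue $3/(2R^6)$ of the pole
found there is the inverse of the truncated volume $\int_0^RHr^5dr$, so the pole
is due to the wall. An Einstein-Hilbert term induced by fuzzy extra dimensions
\cite{St} is another. Neither is covered by our analysis. Nor are string
corrections, noncommutativity which is not self-dual, or the exchange of fields
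other than the spin two mode. We have also treated the sources as bulk probes
at a given $y$, without deriving them from matrix model operators.

We have proved exact monotonicity only under the hypothesis of (\ref{mono}). For
general configurations we have it up to the factor $34$ in (\ref{almost}). By
(\ref{scaling}), removing this factor amounts to showing that $F$ never
increases when the centers are dilated. We expect this to be true, but we have
no proof.

\end{document}
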